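\documentclass[floatfix,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title{Exact exponents of directed networks formed by hostile merging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hostile merging model of Bernhardsson and Minnhagen [Phys. Rev. E 74, 026104 (2006)] produces directed networks whose broad out-degree distribution has so far been known from simulations. We determine its scaling exponents, with proofs that assume nothing about degree correlations. In equilibrium on $N$ nodes, the fraction of nodes with out-degree at least $k$ lies between $ck^{-1/2}/\ln^2k$ and $Ck^{-1/2}$, up to a cutoff $N^{2/3+o(1)}$. The degree exponent is therefore $3/2$, in place of the numerical value $1.7$, and the mean degree grows as $N^{1/3+o(1)}$. We also show that the relative spread of the in-degrees does not vanish as the mean degree grows. This separates large hostile merging networks from the random prototype with which they have been identified.
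\end{abstract}

\maketitle

\section{Introduction}

Merging of nodes, balanced by the arrival of new ones, is a simple source of broad degree distributions \cite{Kim,Alava,Seyed,Miura}. Bernhardsson and Minnhagen \cite{BM} carried the mechanism over to directed networks with two rules, {\em friendly} and {\em hostile} merging. In hostile merging a node takes over the out-links of one of its out-neighbors, whose in-links are scattered at random. Simulations with $1000$ nodes gave an out-degree exponent near $1.7$, a mean degree near $3.8$ and in-degrees resembling those of an Erd\H os-R\'enyi (ER) network. These features were matched with a random prototype called model B. We know of no analytical treatment of the model.

More is understood when the two merging nodes are chosen independently. One then finds the exponent $3/2$ of aggregation with injection \cite{Takayasu,Kim,Alava}. Seyed-allaei, Bianconi and Marsili \cite{Seyed} found, by simulation and by a calculation for uncorrelated networks, that forbidding multiple links gives a cutoff $N^{2/3}$ and a mean degree $N^{1/3}$. Merging of {\em neighbors} behaves differently, with parameter-dependent exponents above $2$ \cite{Kim,Alava}. Hostile merging joins neighbors. It favors old targets, which have had time to collect both in- and out-links, so the degree distribution obeys no closed rate equation. Which of the two behaviors does it follow? Are its in-degrees of ER type in large networks?

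We prove that hostile merging has the three exponents predicted in Ref.~\cite{Seyed} for independent merging, and that its in-degrees are not of ER type. The starting point is a balance of link flux, as used for coagulation equations with a given kernel \cite{Ferreira,Laurencot}. The idea of bounding $\langle k^2\rangle$ through the loss of duplicate links is taken from Ref.~\cite{Seyed}. Here the kernel is generated by the network itself, and most of the work lies in bounding it. We first state the rule and the result, then derive the rates that govern the dynamics, then bound the out-degree distribution from both sides, and finally compare with model B. Friendly merging is not treated.

\section{Hostile Merging}

\subparagraph{The update rule:}
The network has $N$ nodes, no loops, and at most one link in each direction between two nodes. A link runs from its {\em tail} to its {\em head}. Node $u$ has out-neighbors $\Out(u)$ and out-degree $k_u$, and it is {\em active} if $k_u\ge1$. Let $\xi$ be a random integer in $\{1,\dots,m\}$ with mean $r\ge3/2$. This includes the value $r=1.5$ used in Ref.~\cite{BM}. One step is as follows.
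\begin{itemize}
\item[a)] {\em Acquirer}: An active node $i$ is chosen uniformly.
\item[b)] {\em Target}: An out-link of $i$ is chosen uniformly. This is the {\em used} link, and its head is $j$.
\item[c)] {\em Takeover}: Node $j$ is removed, and $\Out(i)$ becomes $(\Out(i)\cup\Out(j))\setminus\{i,j\}$. Every other link $u\to j$ is {\em moved} to an independent uniform head different from $u$, $i$ and $j$.
\item[d)] {\em Regeneration}: A new node is joined by $\xi$ links to independent uniform nodes. A fair coin gives the direction of each link, so that $\xi^+$ links point out and $\xi^-$ point in.
\end{itemize}
A link that would duplicate an existing one is dropped. This convention for moved links, and the precise form of d), are our reading of details left open in Ref.~\cite{BM}.

By equilibrium we mean any stationary distribution of this finite Markov chain. We write $P_{out}$ and $P_{in}$ for the equilibrium degree distributions of a uniformly chosen node, and $\langle k\rangle$ for their common mean. The positive constants $c,C$ depend only on the law of $\xi$ and may change from line to line. Throughout, $N$ is sufficiently large.

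\subparagraph{The result:}
\begin{theorem}
In equilibrium the following hold.
\begin{itemize}
\item[(i)] For $2\le k\le N^{2/3}/\ln^8N$,
\[
\frac{c}{k^{1/2}\ln^2k}\le P_{out}(\ge k)\le\frac{C}{k^{1/2}} .
\]
The upper bound holds for all $k\ge1$.
\item[(ii)] $\langle k_{out}^2\rangle\le CN$ and $cN^{1/3}/\ln^4N\le\langle k\rangle\le CN^{1/3}$.
\item[(iii)] $P_{in}(\le x)\ge c\,x/\langle k\rangle$ for $2m\le x\le\langle k\rangle$.
\end{itemize}
\end{theorem}
By (ii), $P_{out}(\ge k)\le CN/k^2$. So the power law in (i) ends at $k=N^{2/3+o(1)}$.

\section{Removal Rates and Link Balance}

\subparagraph{Hidden heads:}
We run the stationary process from time $-\infty$. Ages are counted in steps. They are almost surely finite, since any node can be removed within two steps. Links have names, which they keep when a tail or head changes.

The {\em record} $\R$ is the history up to the present with the random draws of heads left out. It shows the nodes $i,j$ and the used link of each step, all tails, which links were moved, which link of $j$ pointed to $i$, and which pairs of links coincided. It therefore determines all ages and out-degrees.

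A link created pointing to the new node is {\em anchored} until it is moved. Its head is known, and a node has at most $m$ anchored in-links. All other links are {\em drawn}. When a link of $i$ coincides with a link of $j$, we keep the anchored one if there is one, and otherwise the one drawn earlier. Ties are broken by name.

For a drawn link $e$ with tail $u$, let $B_e$ consist of the survivors among the $N-1$ old nodes present at its latest draw. A move cannot land on the acquirer of that step. We therefore declare that acquirer {\em barred} for the moved link or, if this link is dropped, for the link it landed on. The survivor of two coinciding links inherits the barred nodes of both, and a move clears earlier bars. Only barred nodes in $B_e\setminus\{u\}$ are counted. The set $A_e$ of {\em candidates} is $B_e$ without $u$ and the barred nodes. For an anchored link, $A_e$ contains only its head.

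\begin{lemma}\label{L1}
Given $\R$, the heads of the links of different tails are independent. For each tail they are uniform over the ways of giving its links $e$ distinct heads in $A_e$.
\end{lemma}
\begin{proof}
This is an instance of the principle of deferred decisions. First disclose everything up to a time $-T$, so that all candidate sets at that time are singletons, and use induction on the steps. The choices of $i$, the used link, $\xi^\pm$ and the new tails do not depend on the heads. Fix the record of a step. Each admissible assignment after the step then comes from exactly one admissible assignment before it and one list of draws. Indeed, used and moved links pointed to $j$, a deleted link $j\to i$ pointed to $i$, and a dropped duplicate had the head of its partner. Every draw contributes a factor $1/(N-3)$ or $1/(N-1)$, whatever its outcome. Hence the law stays uniform on a product set. Once all nodes present at time $-T$ are gone, the candidate sets do not depend on $T$. Now let $T\to\infty$.
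\end{proof}

Given $\R$ and all other heads, the head of $e$ is thus uniform on its {\em free} candidates, those not taken by another link of the same tail. Let $b_e$ be their number.

Suppose $v$ is a candidate for $n$ links of $u$, and let $\pi=\Prob(v\in\Out(u)|\R)$. Each of these links points to $v$ with probability at least $(1-\pi)/N$. So $\pi\ge n(1-\pi)/N$, and
\begin{equation}\label{low}
\Prob(v\in\Out(u)|\R)\ge n/2N .
\end{equation}
Next, let $S$ be a set of links of $u$, determined by $\R$, all with $|A_e|\ge a$. Then
\begin{equation}\label{up}
\Prob(v\text{ is the head of a link in }S\,|\,\R)\le 2k_u/a .
\end{equation}
This is trivial if $k_u\ge a/2$, and otherwise $b_e\ge a/2$ for every $e\in S$.

Call a link {\em recent} if it was drawn in the last $N/5$ steps, and a node {\em young} if it was born in them. Each step removes one node and provides at most one barred node, so recent links have $|A_e|\ge N/2$. A drawn link with a young candidate is recent. If $N_a$ is the number of active nodes, Eq.~(\ref{up}) gives, for the target of the next step,
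\begin{equation}\label{young}
\Prob(j=v|\R)\le 4/N+m/N_a\qquad(v\text{ young}).
\end{equation}

\subparagraph{Removal rates:}
Let $L=\lfloor\delta N\rfloor$, where $\delta\le1/50$ is a small constant. Call a node {\em mature} if its age exceeds $L$. A {\em starter} is a node born in the last $L$ steps with at least one out-link, whose out-links have not changed in any way since. The record is {\em good} if $N_a\ge pN$ and there are at least $L/4$ starters.

\begin{lemma}\label{L2}
There is $p>0$ such that, for each sufficiently small $\delta$, the record is good with probability at least $1-e^{-cN}$.
\end{lemma}
\begin{proof}
A {\em sink} is a minimal nonempty set of nodes that no link leaves. Sinks are disjoint, and each is one inactive node or consists of at least two active nodes. So $Q=N-\#\{\text{sinks}\}$ satisfies $N_a/2\le Q\le N_a$.

Let $U$ be the set of tails of the moved links, and $X_u$ the head drawn for $u\in U$. A sink after c) that avoids $U$ contains a sink of the old network, once we add $j$ if it contains $i$. Hence c) raises the number of sinks by at most the number $Y$ of sinks meeting $U$.

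For each node $x$ that can reach $U$ along unmoved links, fix a node $t(x)\in U$ that it reaches. All such $x$ were active. Every sink meeting $U$ contains a cycle of the partial map $u\mapsto t(X_u)$. With $z=N_a/(N-3)$, the expected number of cycles of length $l$ is at most $z^l/l$. Disjoint cycles use independent draws. Summing over families of disjoint cycles gives, conditionally on the network and on $i,j$,
\[
\E e^{\theta Y}\le\exp\Big[(e^\theta-1)\sum_{l\le N}z^l/l\Big]\qquad(\theta>0).
\]

In d) the new node adds one sink, and adding links never raises the number of sinks. With probability $1-O(z)$ the new links join distinct inactive nodes. They then remove $\xi^-+1_{\{\xi^+\ge1\}}$ sinks, a quantity with mean at least $5/4$. Choose $\theta$ and then $p$ small. In one step, $e^{-\theta Q}$ is multiplied on average by at most $1-c$ if $Q\le2pN$, and by at most $N^C$ in any case. Stationarity gives $\E e^{-\theta Q}\le CN^Ce^{-2\theta pN}$. Hence $\Prob(N_a<pN)\le e^{-cN}$.

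Now consider the last $L$ steps. Except with exponentially small probability, at least $L/3$ of the nodes born in them have an out-link, and $N_a\ge pN$ throughout. A starter can lose its status by being $i$, $j$ or the tail of a new link. This affects at most $m+2$ starters in a step, and by Eq.~(\ref{young}) it happens with probability at most $C\delta$. It can also lose its status through a moved link. Given $\R,i,j$, these events are independent for different starters, each with probability at most $4m/N$ by Eq.~(\ref{up}). The number $Y'$ of starters lost in a step thus satisfies $\E[e^{Y'}|\R]\le e^{C\delta}$, with $C$ independent of $\delta$. So at most $2C\delta L$ are lost in total, except with probability $e^{-C\delta L}$. For small $\delta$ at least $L/4$ remain.
\end{proof}

We fix such a $\delta$, with $3\delta(4+m/p)\le1/4$. Terms that are exponentially small in $N$ are dropped from now on. A mature node is a candidate for every link of every starter. On a good record, Eqs.~(\ref{young}) and (\ref{low}) therefore give
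\begin{align}
\Prob(j=v\,|\,\R)&\le C/N &&(v\text{ young}),\label{h1}\\
\Prob(j=v,\ i\ne u\,|\,\R,\text{ heads of the links of }u)&\ge c/N &&(v\text{ mature, any }u).\label{h2}
\end{align}

\subparagraph{Link balance:}
Fix a degree scale $K\ge1$ and put
\[
w(k)=\frac1{K+k},\qquad \phi(k)=kw(k),\qquad \phi_u=\phi(k_u),\qquad
\Phi=\frac1N\sum_u\phi_u,\qquad \Omega=\phi_i\phi_j .
\]
Direct calculation gives
\begin{equation}\label{phi}
\phi(a)\phi(b)\le\phi(a)+\phi(b)-\phi(a+b)\le2\phi(a)\phi(b).
\end{equation}
A link $e$ with tail $u$ has the {\em weight} $w_e=w(k_u)$, so that the total weight is $N\Phi$.

In one step, let $D$ be the number of moved links, including those dropped, and let $\Delta$ be the number of links that disappear. Let $\Lambda$ be the sum of the absolute changes of all weights, plus the weight of each link that survives a coincidence with another link. Absent links have weight zero. Stationarity gives $\E\Delta\le r$, and Lemma~\ref{L2} gives $\E\Phi\ge c/K$.

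\begin{lemma}\label{L3}
Uniformly in $K\ge1$,
\[
\E\Omega\le\frac rK,\qquad \E\Lambda\le\frac CK,\qquad
\E\sum_{e\ \mathrm{moved}}w_e\le C\,\E\Phi,\qquad \E D\le C\langle k\rangle,\qquad \langle k_{out}^2\rangle\le CN .
\]
\end{lemma}
\begin{proof}
Step c) lowers $N\Phi$ by at least $\Omega$, and d) raises it by at most $\xi/K$. This proves the first bound.

Pooling the links of $i$ and $j$ changes the weights by at most $2\Omega$ in total. Inserting or deleting a link changes its own weight by at most $1/K$, and the other weights by at most $1/K$ in total. So $\Lambda\le2\Omega+3(\Delta+\xi)/K$, which proves the second bound.

In the third bound, anchored links contribute at most $m/K$. Recent links contribute at most $4\E\Phi$ by Eq.~(\ref{up}). Any other move ends a stretch of $N/5$ steps in which the link existed and stayed in place. Its final weight is at most its average weight over the stretch plus its total change over the stretch. The stretches of one link are disjoint, so by stationarity these moves contribute at most $6\E\Phi+\E\Lambda$. This proves the third bound. Multiplying it by $K$ and letting $K\to\infty$ gives the fourth.

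Finally, let $a_u$ count the anchored links with tail $u$. By Eq.~(\ref{up}), $u$ has on average at least $k_u/2-a_u$ mature out-neighbors, given $\R$. A moved link of $u$ is dropped with probability at least $(k_u-2)_+/N$. Equation~(\ref{h2}) gives
\[
r\ge\E\Delta\ge\frac c{N^2}\,\E\Big[1_{\rm good}\sum_u\big(k_u^2/2-k_u-a_uk_u\big)\Big].
\]
Since $\sum_u(k_u+a_uk_u)\le(m+1)N^2$, the last bound follows.
\end{proof}

\section{The Out-degree Distribution}

The quantity $\E\Phi$ is a smoothed version of $P_{out}(\ge K)$. If $i$ and $j$ were independent and uniform, $\E\Omega$ would be $\E\Phi^2$, and a flux of order $1/K$ would force $\Phi\sim K^{-1/2}$. We now supply the two inequalities that replace this independence.

\subparagraph{Upper bound:}
\begin{lemma}\label{L4}
$\E\Phi^2\le C/K$ for $1\le K\le N$.
\end{lemma}
\begin{proof}
Take an ordered pair of links $e,e'$ at time $0$. Call a link {\em broken} once it has disappeared or coincided with another link. Call the pair {\em favorable} at time $n$ if
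\begin{itemize}
\item[(1)] one of the two links is broken, or some record since time $0$ was not good, or
\item[(2)] $e$ has been moved since time $0$, and the tail of $e'$ lies in $B_e$.
\end{itemize}
We claim that, given the record at time $0$, the pair has at least $L$ favorable times in $[0,6L]$ with probability at least $c$.

If $e$ stays in place for $L+1$ steps, its head is mature. By Eq.~(\ref{h2}), with probability at least $c$ either $e$ is moved or (1) occurs by time $2L$. At that moment the pair is favorable. If it stays so for $L$ steps, we are done.

Otherwise, at some time $\sigma\le3L$, the link $e'$ has passed to a node $v\notin B_e$. This node was born after time $0$, so it is young until time $6L$, and it is not the head of $e$. By Eq.~(\ref{h1}) and the choice of $\delta$, it is removed within $3L$ steps, with good records, with probability at most $1/4$.

Let $\mathcal E$ be the event that $e$ is moved or (1) occurs by time $\sigma+2L$, with $v$ still present. Suppose $\Prob(\mathcal E)<1/4$. Then at each time up to $\sigma+2L$, with probability at least $1/2$, neither has happened and $v$ is present. In each of the last $L-1$ steps, Eq.~(\ref{h2}) then gives a chance $c/N$ of moving $e$ without removing $v$. So $\Prob(\mathcal E)\ge c$ in either case. After such a move $v\in B_e$, and the pair stays favorable for $L$ further steps with probability at least $3/4$. This proves the claim.

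Summing over pairs with their weights at time $0$, we obtain
\begin{equation}\label{pairs}
cL\,\E\Phi^2\le\sum_{n=0}^{6L}\frac1{N^2}\E\sum_{e,e'}w_e(0)w_{e'}(0)1_{\{\text{favorable at }n\}} .
\end{equation}
In the $n$th term, replace the weights by those at time $n$ and discard the broken links. This costs at most $2n\E\Lambda/N\le C/K$. An unbroken link that has been moved has at most one barred node. The remaining sum is therefore at most
\[
\frac1{N^2}\sum_ew_e\Big(2+\sum_{v\in A_e}\phi_v\Big)\le\frac2N+2\,\E[\Omega|\R],
\]
where we used Eq.~(\ref{low}). By Lemma~\ref{L3}, each term in Eq.~(\ref{pairs}) is at most $C/K$.
\end{proof}

Thus $P_{out}(\ge K)\le2\E\Phi\le CK^{-1/2}$, which is the upper bound in (i). For any $x\ge1$,
\[
\langle k\rangle\le\sum_{k\le x}P_{out}(\ge k)+\langle k_{out}^2\rangle/x\le C\sqrt x+CN/x .
\]
Taking $x=N^{2/3}$ gives $\langle k\rangle\le CN^{1/3}$.

\subparagraph{Barred nodes and large targets:}
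From now on
\[
K_0\le K\le N^{2/3}/\ln^5N,
\]
with $K_0$ a large constant. Call the record {\em regular} if it is good and no link has more than $N^{2/3}$ barred nodes.

\begin{lemma}\label{L5}
The record is irregular with probability at most $CN^{-1/3}\ln^2N$. Moreover, $\E(\phi_i+\phi_j)\le CK^{-1/4}$.
\end{lemma}
\begin{proof}
Let $T=N\ln^2N$. By Eq.~(\ref{h2}), no node is older than $T$, except with probability $N^{-2}$. The barred nodes of a link stem from distinct moves that landed on its head. The last $T$ steps contain on average at most $CTN^{1/3}$ moves. They thus contain more than $N^{5/3}/10$ moves with probability at most $CN^{-1/3}\ln^2N$. Each move lands on a given node with conditional probability at most $1/(N-3)$. By Chernoff's bound and a union bound, the first $N^{5/3}/10$ moves land more than $N^{2/3}$ times on some node with probability at most $e^{-cN^{2/3}}$. This proves the first statement.

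Let $q_v$ be the fraction of nodes at least as old as $v$. Suppose the record is regular and $q_v\ge4N^{-1/3}$. Every drawn link with candidate $v$ then has $|A_e|\ge Nq_v/2$, so Eq.~(\ref{up}) gives $\Prob(j=v|\R)\le C/(Nq_v)$. Consequently
\[
\E[q_j\phi_j]\le C\E\Phi+CN^{-1/3}\ln^2N\le CK^{-1/2}.
\]
In one step each $q_v$ drops by at most $1/N$. So $\sum_vq_v\phi_v$ changes by at least
\[
q_i\phi_j-q_j\phi_j-2\Omega-\Delta/K-\Phi .
\]
Stationarity gives $\E[q_i\phi_j]\le CK^{-1/2}$. Since $\Prob(q_i\le K^{-1/4})\le CK^{-1/4}$, we get $\E\phi_j\le CK^{-1/4}$. Also $\E\phi_i\le C\E\Phi\le CK^{-1/2}$.
\end{proof}

\subparagraph{Links with few candidates:}
A link whose few candidates are all large nodes could make large nodes merge too fast. To show that such links are rare, put
\[
\lambda=\ln K,\qquad \alpha=1-1/\lambda,\qquad \rho=C_1N/\sqrt K ,
\]
with a constant $C_1\ge1$ chosen below. Note that $\rho\ge N^{2/3}\ge K$. For a drawn link $e$ with tail $u$, define
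\[
y_e=\rho+|B_e\cup\Out(u)|,\qquad f_e=\Big(\frac{\rho+k_u}{y_e}\Big)^\alpha\le1,\qquad F_e=w_ef_e .
\]
These quantities do not depend on which free candidate is the head of $e$. Since $\rho\ge K$, the function $w(k)(\rho+k)^\alpha$ is decreasing.

Let $I=N^{-1}\E\sum_eF_e$. Let $Z$ be the expected sum of $F_e$ over the drawn links of $i$ and $j$ that disappear in step c).

\begin{lemma}\label{L6}
$I+Z\le C\lambda H$, where $H=(\rho/N)\,\E\Phi+1/(K\lambda^2)$.
\end{lemma}
\begin{proof}
For any link $e$ with tail $u$, set $g_e=w_e((\rho+k_u)/N)^\alpha$. Since $\rho/N\ge K^{-1/2}$, we have $g_e\le2(\rho w_e+1)/N$. Also $\langle k\rangle/N\le CN^{-2/3}\le CH$. Lemma~\ref{L3} then gives
\begin{equation}\label{g}
\frac1N\E\sum_eg_e\le CH,\qquad \E\sum_{e\ \mathrm{moved}}g_e\le CH .
\end{equation}
Just after a move, $F_e$ is at most $g_e$. We list the changes of $\sum_eF_e$ in one step. In the first three items, the tail $u$ of $e$ is neither $i$ nor $j$.
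\begin{itemize}
\item[1.] {\em $j$ is a free candidate of $e$.} Condition on $\R$, the other heads and the used link. With probability $1/b_e$ the link $e$ is moved. Otherwise $y_e$ drops by one, and $F_e$ grows by a factor at most $1+\alpha/(y_e-1)\le1+\alpha/b_e$. The mean change is at most $(g_e-F_e/\lambda)/b_e$. Let $J$ be the expected sum of $F_e$ over the moved drawn links. Together with the moved anchored links, this case contributes at most $CH-J/\lambda$, by Eq.~(\ref{g}).

\item[2.] {\em $j$ is the head of another link of $u$.} That link is moved. Then $y_e$ drops by one with probability at most $y_e/(N-3)$, and $k_u$ drops by one with probability at most $k_u/(N-3)$. The mean relative increase of $F_e$ is at most $C/N$. The $F_e$ of one tail sum to at most $1$, so the contribution is at most $C\E D/N\le CH$.

\item[3.] {\em $j$ is barred for $e$ and $j\notin\Out(u)$.} Then $F_e$ grows by at most $2/(K\rho)$. A move creates at most one pair consisting of a link and a barred node, and nothing else increases the number of such pairs. So on average at most $\E D$ pairs end in this way per step. The contribution is at most $CN^{1/3}/(K\rho)\le CH$.

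\item[4.] {\em The tail is $i$ or $j$.} Disappearing links contribute $-Z$. For a surviving link, the out-degree of its tail drops by at most one and $y_e$ by at most two. So $F_e$ grows by a factor at most $1+C/K$. By Lemma~\ref{L5}, these links contribute at most $C\E(\phi_i+\phi_j)/K\le CK^{-5/4}\le CH$.

\item[5.] {\em Step d).} New anchored links can only lower the $F_e$. New drawn links add at most $C\rho/(NK)\le CH$.
\end{itemize}
The mean total change is zero, so $J+Z\le C\lambda H$.

On a good record, Eq.~(\ref{h2}) shows that every link with a mature head is moved with probability at least $c/N$. Every other drawn link is recent, so it has $y_e\ge N/2$ and $F_e\le2g_e$. Hence $I\le CJ+CH$.
\end{proof}

\subparagraph{Lower bound:}
We now compare the supply of links with their loss. Define
\[
\eta=\frac r2-1+\frac12\Prob(\xi^-\ge1).
\]
Since $r\ge3/2$ and $\Prob(\xi^-\ge1)>1/2$, we have $\eta>0$. By Lemma~\ref{L4}, we can fix $C_1$ so that $\Prob(\Phi>\rho/2N)\le\eta/4r$.

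Write the change of $N\Phi$ in a step as $G-\ell_1-\ell_2$. Here $\ell_1$ is the loss from uniting $i$ and $j$, $\ell_2$ is the loss from dropped moved links, and $G\le m/K$ is the gain in d). We have
\[
\ell_1\le\phi_i+1/K,\qquad \ell_2\le N/K,\qquad \E\ell_2\le\E D/(N-3)\le CH .
\]
Also $\phi(k+1)-\phi(k)\ge(1-2\phi(k)-2/K)/K$, so $\E[G|\R]\ge(r-C\Phi-C/K)/K$.

Apply stationarity to $\min(\Phi,\rho/N)$. The gain counts in full when $\Phi\le\rho/2N$, and the losses have no effect when $\Phi>2\rho/N$. Therefore
\begin{equation}\label{flux}
\frac{r-\eta/4-CK^{-1/2}}K\le\E[\ell_1;\ \Phi\le2\rho/N]+CH .
\end{equation}
By Lemma~\ref{L5} and $\ell_1\le\phi_i+1/K$, irregular records contribute at most
\[
CK^{-1/2}N^{-1/3}\ln^2N\le\frac{C}{K\sqrt{\ln N}}
\]
to the expectation in Eq.~(\ref{flux}). In the estimates below we restrict to regular records with $\Phi\le2\rho/N$.

Let $\Delta_a$ and $\Delta_d$ count the anchored and drawn links of $i$ and $j$ that disappear, other than the used link. The united node has out-degree at least $\max(k_i,k_j)-1$. With Eq.~(\ref{phi}), this gives
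\begin{equation}\label{loss}
\ell_1\le2\Omega+2w(k_i+k_j)\Delta_d+(1+\Delta_a)/K .
\end{equation}
Call a drawn link {\em narrow} if $y_e\le4(\rho+k_u)$, and {\em wide} otherwise. A narrow link has $f_e\ge1/4$. A wide link has at most $\rho$ barred nodes, so
\begin{equation}\label{wide}
b_e\ge y_e-2\rho-k_u\ge y_e/2\ge2(\rho+k_u).
\end{equation}
We bound the three terms of Eq.~(\ref{loss}) in turn.

{\em First term.} A link $e$ with tail $u$ is used with probability $1/(N_ak_u)$. If it is drawn, the mean of $\phi_j$ given the other heads is at most $\min(1,2\rho/b_e)\le4f_e$. Anchored used links contribute at most $mN\Phi/(KN_a)$ to the conditional mean of $\Omega$. So the first term has mean at most $CI+CK^{-3/2}$.

{\em Second term.} Narrow links have $w(k_i+k_j)\le4F_e$ and contribute at most $CZ$. Now take a wide link, other than the used link, whose tail $u$ is one of $i,j$. Let $u'$ be the other of the two. The link disappears only if its head lies in a set of at most $2k_{u'}$ nodes determined by the other heads. By Eq.~(\ref{wide}), this has probability at most $k_{u'}/(\rho+k_u)$. Summing over the links of $u$ and multiplying by $w(k_i+k_j)$ gives at most
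\[
\frac{k_ik_j}{(K+k_i+k_j)(\rho+k_u)}\le\Omega .
\]
So the second term has mean at most $C(I+Z)+CK^{-3/2}$.

{\em Third term.} Write $\Delta_a=\Delta_1+\Delta_2+\Delta_3$. Here $\Delta_1$ counts anchored links that coincide with another anchored link and disappear. The terms $\Delta_2$ and $\Delta_3$ count an anchored link $j\to i$ when the used link is anchored or drawn, respectively.

A node born with $\xi^-$ in-links accounts for at most $(\xi^--1)_+$ events of the first kind. An event of the second kind uses up two anchored links. By stationarity,
\[
\E\Delta_1\le\E(\xi^--1)_+=r/2-\Prob(\xi^-\ge1),\qquad \E(\Delta_1+2\Delta_2)\le r/2 .
\]
Averaging these two bounds gives $1+\E(\Delta_1+\Delta_2)\le r-\eta$.

An event of the third kind requires the head of the used link $e$ to be one of at most $m$ known nodes. This has probability at most $m/\rho$ if $e$ is wide. If $e$ is narrow, we use $1/k_u\le(K+1)w_e\le8KF_e$. Hence $\E\Delta_3\le CKI+m/\rho$.

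Insert these estimates and Lemma~\ref{L6} in Eq.~(\ref{flux}). For large $K_0$ and $N$,
\[
\frac{\eta}{2K}\le C\lambda H=C\lambda\frac\rho N\E\Phi+\frac{C}{K\lambda}.
\]
The last term can be absorbed on the left by increasing $K_0$. We conclude that
\begin{equation}\label{main}
\E\Phi\ge\frac{c}{\sqrt K\,\ln K}\qquad(K_0\le K\le N^{2/3}/\ln^5N).
\end{equation}

The upper bound in (i) gives $\E\Phi\le P_{out}(\ge k)+C\sqrt k/K$. Take $K=C_2k\ln^2k$ with $C_2$ a large constant. For $2\le k\le N^{2/3}/\ln^8N$ this value is admissible, and $C\sqrt k/K$ is at most half the right side of Eq.~(\ref{main}). This proves the lower bound in (i). Finally, $\langle k\rangle\ge K\E\Phi$, and the largest admissible $K$ completes the proof of (ii).

\section{Comparison with Model B}

\subparagraph{Small in-degrees:}
To prove (iii), let $n=\lfloor\varepsilon Nx/\langle k\rangle\rfloor$ with a small constant $\varepsilon\le\delta$, and consider the nodes born in the last $n$ steps. By Eq.~(\ref{h1}), on average at least $n/2$ of them survive.

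In each of these steps at most $D+m$ heads are drawn, and each falls on one of these nodes with probability at most $n/(N-3)$. By Lemma~\ref{L3}, they receive on average at most $Cn^2\langle k\rangle/N$ drawn links in total. The expected number of them that receive more than $x/2$ is therefore at most $C\varepsilon n\le n/4$. The other survivors have in-degree at most $m+x/2\le x$. Hence $P_{in}(\le x)\ge n/4N$, which proves (iii) and completes the proof of the theorem.

\subparagraph{The spread:}
Taking $x=\langle k\rangle/2$ in (iii) gives
\[
P_{in}(\le\langle k\rangle/2)\ge c,\qquad
\frac{\big\langle\,|k_{in}-\langle k\rangle|\,\big\rangle}{\langle k\rangle}\ge c .
\]
For ER in-degrees with the same mean, as in model B, these two quantities are at most $e^{-\langle k\rangle/8}$ and $\langle k\rangle^{-1/2}$. By (ii), both would tend to zero. The proof shows where the difference comes from: a node collects its in-links gradually, so the spread of ages survives in the in-degrees.

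\section{Conclusions}

Hostile merging has out-degree exponent $3/2$, cutoff $N^{2/3+o(1)}$ and mean degree $N^{1/3+o(1)}$, for every bounded regeneration law with $r\ge3/2$. Although it merges neighbors, the scattering of in-links gives it the exponents of independent merging. Its mean degree is not fixed by $r$ alone, and its equilibrium in-degree distribution differs from that of model B in large networks. Comparisons with real networks should therefore take the network size into account.

The results are asymptotic, and we have not evaluated the constants for $N=1000$. It remains open whether the logarithmic factors can be removed and what happens for $1<r<3/2$. The correlation between in- and out-degrees, and the exponent of friendly merging, also remain to be determined.

\end{document}
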